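# Survival Analysis under Dependent Left Truncation without Proxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In cohorts with delayed entry, unmeasured factors can affect both the entry time and the event time. Existing corrections either specify the dependence up to a few parameters, or require two sets of proxies and a bridge process whose existence is assumed. We show that, for a large nonparametric class of dependence structures, the entry and event times suffice. The survival function is identified whenever their copula is real analytic. The copula and both margins may be unknown, and follow-up after entry may be arbitrarily short. The class contains every proportional hazards frailty model, with unknown baseline hazard and an arbitrary joint law of frailty and entry time. In this model a minimum distance estimator converges at a polynomial rate. At every law with light-tailed frailty it converges at rate $n^{-1/2+\varepsilon}$ for all $\varepsilon>0$, although the baseline hazard and the frailty distribution need not be identified. A lower bound shows that the factor $n^{\varepsilon}$ cannot be replaced by any power of $\log n$. We also construct confidence bands whose width shrinks at the same rates.

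## 1 Introduction

Many cohort studies can enrol only people who are still free of the event of interest. In the Honolulu Asia Aging Study (HAAS), men entered after age 70, and those who had already died or become cognitively impaired were excluded. The event time is then left truncated by the entry time, and the sample over-represents long survivors. The product-limit estimator removes this bias when the two times are independent (Lynden-Bell, 1971; Woodroofe, 1985). Independence can be tested on the observed region (Tsai, 1990), and it is rejected in HAAS (Wang, Ying and Xu, 2025).

One response is to assume that measured covariates explain the dependence (Vakulenko-Lagun et al., 2022; Wang, Ying and Xu, 2024; Morenz, Wolock and Carone, 2024). Another is to specify the dependence up to a few parameters. This has been done with Archimedean copulas (Chaieb, Rivest and Abdous, 2006; Emura, Wang and Hung, 2011), with transformation models (Chiou et al., 2019), and with a Cox model in which entry time is a covariate (Mackenzie, 2012). Ding (2012) gave conditions for identifiability within a given Archimedean family.

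Wang, Ying and Xu (2025) addressed dependence caused by latent factors such as underlying health, building on proximal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Ying, 2024). Their approach needs covariates correctly sorted into proxies for entry and proxies for the event. It also needs a completeness condition and a bridge process, whose existence they assume. This leaves open whether survival can be recovered under latent dependence of unknown form when no such proxies are available.

We show that it can, and almost at the parametric rate.

1. **Identification** (Theorems 1 and 2). The law of the entry and event times is identified within the class of all analytic copulas, with unknown margins. No covariates are used, and any positive length of follow-up is enough.
2. **Estimation** (Theorems 3 and 4). Suppose the hazard is an unknown baseline times an unobserved frailty, which may depend on the entry time in any way. The survival curve can then be estimated at a polynomial rate, and at rate $n^{-1/2+\varepsilon}$ when the frailty has light tails.
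3. **Optimality** (Theorem 5). No estimator is locally more accurate than $n^{-1/2}\exp(c\log n/\log\log n)$.

To our knowledge, these are the first identification and rate results for dependent truncation that use no covariates and no parametric form for the dependence. Under dependent censoring only the smaller of two times is seen (Tsiatis, 1975). Under truncation both are seen, so early and late entrants can be compared over the ages at which both are at risk. Plotting one group's survival against the other's removes the unknown time scale and leaves an analytic curve. Continuing this curve recovers the events that occurred before the late group entered.

Eliminating a baseline hazard by comparing groups, and continuing Laplace transforms analytically, are established tools for mixed proportional hazards models with regressors (Elbers and Ridder, 1982; Abbring and van den Berg, 2003). The stability of analytic continuation on a known scale is also well studied (Demanet and Townsend, 2019; Trefethen, 2020; Brown and Grabovsky, 2024). Here the groups may have different frailty distributions, and the scale is neither known nor, in general, identified. Our main technical result is that an unknown scale costs nothing in the exponent of the rate when the frailty has light tails.

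Section 2 sets up the problem and Section 3 treats identification. Section 4 develops estimation and inference, Section 5 gives an example, and Section 6 discusses limitations. All proofs are in the appendices.

## 2 Problem setup

Let $Q^*\ge0$ be the entry time and $T^*>0$ the event time in the target population. A subject is sampled only if $Q^*<T^*$, an event of probability $\beta>0$. Unstarred variables have the law of the starred ones given this event. Write $S(t)=P(T^*>t)$. For a landmark $a\ge0$ and a horizon $b>a$, our target is

$$S_a(t)=P(T^*>t\mid T^*>a),\qquad a\le t\le b .$$

Taking $a=0$ gives the marginal survival function. A later landmark is needed when nobody enters early, as in HAAS. Estimates of $S_a$ also give estimates of $E\{\nu(T^*)\mid T^*>a\}$ for any $\nu$ of bounded variation that is constant after $b$. Restricted means are an example.

**Assumption 1 (Analytic dependence).** $S$ is continuous, and for every $q$ the function $\ell_q(v)=P\{Q^*\le q,\ S(T^*)<v\}$ is real analytic on $(0,1)$.

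Since $S(T^*)$ is uniform, $P(Q^*\le q,T^*>t)=\ell_q\{S(t)\}$. Assumption 1 therefore says that the copula is analytic in its event-time argument. It holds for the nondegenerate Gaussian and Student copulas, for the Frank, Gumbel, Joe and Plackett copulas, and for Clayton copulas with positive parameter. It also holds for all finite mixtures of these. The analyst need not know which one applies, and the margins need not be smooth.

**Assumption 2 (Positivity for truncation).** $S$ is strictly decreasing on $(a,b)$, $P(Q^*<b)=1$, and $P(Q^*<t)>0$ for all $t>a$.

The last two requirements are the usual support conditions for independent truncation. The following model is the main source of analytic dependence.

**Assumption 3 (Latent proportional hazards).** There are an unobserved $U^*>0$ and a continuous nondecreasing $\Lambda^*:[0,\infty)\to[0,\infty)$, with $\Lambda^*(0)=0$ and $\Lambda^*(\infty)=\infty$, such that

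$$P(T^*>t\mid Q^*,U^*)=\exp\{-U^*\Lambda^*(t)\}.$$

Both $\Lambda^*$ and the joint law of $(Q^*,U^*)$ are unrestricted. Assumption 3 thus covers every Cox model whose relative risk is an unknown function of the entry time and of any number of unmeasured baseline variables. In HAAS, $U^*$ would summarize health, socioeconomic position and birth cohort.

Assumption 3 implies Assumption 1. Put $\mathcal L_q(z)=E\{1(Q^*\le q)e^{-zU^*}\}$ and $\mathcal L=\mathcal L_\infty$. These functions are analytic on $(0,\infty)$, and $\mathcal L$ maps $(0,\infty)$ onto $(0,1)$ with negative derivative. Hence $\ell_q=\mathcal L_q\circ\mathcal L^{-1}$ is analytic.

## 3 Identification via analytic continuation

### 3.1 Identification under no censoring

**Theorem 1 (Identification without proxies).** *If two full-data laws satisfy Assumptions 1 and 2 and induce the same law of $(Q,T)$, then they give the same conditional law of $(Q^*,T^*\wedge b)$ given $T^*>a$. In particular, $S_a$ is identified. Here $b=\infty$ is allowed.*

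**Remark 1.** The theorem does not identify the latent structure. For example, when $Q^*$ and $U^*$ are independent, a change in the frailty distribution can be offset by a change in $\Lambda^*$.

**Remark 2.** Analyticity cannot be weakened to infinite differentiability. Take a smooth positive joint density, add a smooth bump supported in $\{a<t<q\}$, and renormalize. The copula remains smooth and the observed law is unchanged, but $S_a$ changes.

The same method applies to additive hazards, provided dependence is visible among early entrants.

**Proposition 1 (Latent additive hazards).** *Consider the laws with $P(Q^*<b)=1$ and*

$$P(T^*>t\mid Q^*,U^*)=\exp\{-\Lambda_0^*(t)-U^*\Lambda^*(t)\},\qquad a<t<b,$$

*where $U^*\ge0$, $\Lambda_0^*$ is finite, and $\Lambda^*$ is continuous, positive and strictly increasing. Suppose that for each $s\in(a,b)$ there are $q_1<q_2\le s$ such that $P(Q\le q_1\mid Q\le q_2,T>t)$ is strictly monotone in $t\in(s,b)$. Then the law of $(Q^*,T^*\wedge b)$ given $T^*>a$ is identified within this class.*

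The monotonicity condition concerns only the observed law. It holds if $U^*$ is nondegenerate and $P(Q^*\le q\mid U^*)=\exp\{-\alpha_0(q)-U^*\alpha_1(q)\}$ on some interval $(a,a')$, with $\alpha_1$ strictly decreasing. Within a covariate stratum, these two additive forms are the ones that Wang, Ying and Xu (2025, Appendix B) use to exhibit a bridge process.

### 3.2 Identification with right censoring

Let $D>0$ be the time from entry to censoring, and put $S_D(u)=P(D>u)$. We observe $Q$, $X=\min(T,Q+D)$ and $\Delta=1(T<Q+D)$.

**Assumption 4 (Independent residual censoring).** $D$ is independent of $(Q,T)$.

**Assumption 5 (Some follow-up).** For some $L>0$ and $\eta_D>0$, $P(X-Q>L)\ge\eta_D$.

The length $L$ may be as small as we please. In contrast, the weighting estimators of Wang, Ying and Xu (2025) need even the earliest entrants to have a chance of being followed until the last entry time.

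Under Assumptions 4 and 5, $S_D$ is identified on $[0,L]$ by the Kaplan–Meier formula. If $I$ is an interval with endpoints $q_1\le q_2$ and $q_2\le t\le q_1+L$, then

$$\beta^{-1}P(Q^*\in I,T^*>t)=P(Q\in I,T>t)=E\left\{\frac{1(Q\in I,X>t)}{S_D(t-Q)}\right\}.\tag{1}$$

**Theorem 2 (Identification under right censoring).** *Suppose two laws satisfy Assumptions 1, 2, 4 and 5. Suppose also that both satisfy $P(Q^*>a-L)=1$ and $P(t-L<Q^*<t)>0$ for all $t\in(a,b)$. If they induce the same law of $(Q,X,\Delta)$, then the conclusion of Theorem 1 holds.*

The added conditions say that every subject could be followed at some time after $a$, and that someone is under observation at each time in $(a,b)$.

## 4 Estimation and inference

### 4.1 Estimation

We now work under Assumption 3, with $n$ independent observations. Choose a fixed grid

$$s_{-1}\le a=s_0<s_1<\dots<s_J=\tau<s_{J+1}=b<\infty,\qquad J\ge1,$$

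such that $s_{-1}\le Q^*\le\tau$ almost surely. The entry groups are $I_0=[s_{-1},a]$ and $I_j=(s_{j-1},s_j]$ for $1\le j\le J$. Group $j$ is used on the window $V_j=[s_j,e_j]$, where $e_j=s_{\min(j+2,J+1)}$. We take the grid fine enough that $e_j-s_{j-1}\le L$ for all $j$. This requires $a-s_{-1}<L$; results for later landmarks follow by taking ratios.

**Assumption 6 (Positivity for entry groups).** $P(Q\in I_j,\ s_j<T\le s_{j+1})>0$ for $j=0,\dots,J$.

Put $\kappa=\Lambda^*(b)-\Lambda^*(a)$, which is positive by Assumption 6. Define

$$\Lambda(t)=\{\Lambda^*(t)-\Lambda^*(a)\}/\kappa,\qquad \mu_j(\cdot)=\beta^{-1}P(Q^*\in I_j,\ \kappa U^*\in\cdot\,,\ T^*>a).$$

For any tuple $m=(\mu_0,\dots,\mu_J,\Lambda)$, write

$$A_j(z)=\int e^{-zu}\mu_j(du),\qquad F_j(t)=A_j\{\Lambda(t)\},\qquad S_a(t;m)=\frac{\sum_jF_j(t)}{\sum_jF_j(a)}.\tag{2}$$

At the true $m$ we have $F_j(t)=\beta^{-1}P(Q^*\in I_j,T^*>t)$ on $[a,b]$, so $S_a(t;m)=S_a(t)$. By (1), $F_j$ can be estimated directly on its window:

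$$\hat F_j(t)=\frac1n\sum_{i=1}^n\frac{1(Q_i\in I_j,\ X_i>t)}{\hat S_D(t-Q_i)},\qquad t\in V_j .$$

Here $\hat S_D$ is the Kaplan–Meier estimator computed from $(X_i-Q_i,1-\Delta_i)$, and $0/0=0$.

For $p\ge1$ and an integer $k\ge1$, let $\mathcal M_{p,k}$ be the set of tuples $m$ with the following properties. Each $\mu_j$ is a measure on $[0,\infty)$. The function $\Lambda$ is continuous and nondecreasing on $[a,b]$, with $\Lambda(a)=0$ and $\Lambda(b)=1$. Finally,

$$\int\exp(u^p/k)\,\mu_j(du)\le k,\qquad F_j(s_j)-F_j(s_{j+1})\ge1/k\qquad(j=0,\dots,J).$$

These classes increase with $k$. If $E\exp\{c(U^*)^p\}<\infty$ for some $c>0$, the true $m$ lies in $\mathcal M_{p,k}$ for all large $k$. If $\Lambda^*(a)>0$, it lies in $\mathcal M_{1,k}$ for all large $k$ *whatever the frailty distribution*. This is because survival to $a$ contributes the factor $e^{-U^*\Lambda^*(a)}$ to $\mu_j$.

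Define the discrepancy

$$\hat d(m)=\max_j\sup_{t\in V_j}|\hat F_j(t)-F_j(t)| .$$

Let $\hat m$ minimize $\hat d$ over $\mathcal M_{p,k}$ to within $1/n$, and set $\hat S_a=S_a(\cdot\,;\hat m)$. No bandwidth or regularization sequence is involved. For a radius $r_n$, put

$$\mathcal C_{n,k}=\{m\in\mathcal M_{p,k}:\hat d(m)\le r_n\}.$$

The confidence band at $t$ runs from the infimum to the supremum of $S_a(t;m)$ over $\mathcal C_{n,k}$.

### 4.2 Asymptotics

For two tuples define

$$d(m,\tilde m)=\max_j\sup_{t\in V_j}|F_j(t)-\tilde F_j(t)|,\qquad d^*(m,\tilde m)=\max_j\sup_{t\in[a,b]}|F_j(t)-\tilde F_j(t)| .$$

The first compares observable quantities. The second includes the events lost to truncation. On $\mathcal M_{p,k}$ the denominator in (2) is at least $1/k$, so

$$\sup_{t\in[a,b]}|S_a(t;m)-S_a(t;\tilde m)|\le2k(J+1)\,d^*(m,\tilde m).\tag{3}$$

**Theorem 3 (Stability).**

*(i) There are $C$ and $\gamma>0$, depending only on $k$ and $J$, such that $d^*(m,\tilde m)\le C\,d(m,\tilde m)^\gamma$ for all $m,\tilde m\in\mathcal M_{p,k}$.*

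*(ii) Let $p>1$. For every $m\in\mathcal M_{p,k}$ and $\varepsilon\in(0,1)$ there is $C<\infty$ such that*

$$d^*(m,\tilde m)\le C\,d(m,\tilde m)^{1-\varepsilon}\qquad\text{for all }\tilde m\in\mathcal M_{p,k}.$$

Part (ii) holds at every $m$, including those for which $\Lambda$ is not identified. It gives our main result.

**Theorem 4 (Rates and confidence bands).** *Let Assumptions 3–6 hold, with true $m\in\mathcal M_{p,k}$. Below, "uniformly" means over all such laws with the same $p$, $k$, $\eta_D$ and grid.*

*(i) There is $\gamma'>0$ such that $\sup_{[a,b]}|\hat S_a-S_a|=O_P(n^{-\gamma'})$ uniformly.*

*(ii) If $p>1$, then for every $\varepsilon>0$,*

$$\sup_{t\in[a,b]}|\hat S_a(t)-S_a(t)|=O_P(n^{-1/2+\varepsilon}).$$

*This also holds along any sequence of such laws with $d(m_n,m)=O(n^{-1/2})$.*

*(iii) With $r_n=(\log n/n)^{1/2}$, the band covers $S_a$ on $[a,b]$ with probability tending to one uniformly. If $D>L$ almost surely, the radius $r_n=[\log\{2(J+1)/\alpha\}/(2n)]^{1/2}$ gives coverage at least $1-\alpha$ for every $n$. In both cases the width of the band satisfies the bounds in (i) and (ii).*

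*(iv) The bounds in (i) and (ii) can be attained without knowing $k$. Take $r_n=(\log n/n)^{1/2}$ and any element of the first nonempty set among $\mathcal C_{n,1},\mathcal C_{n,2},\dots$.*

The loss relative to $n^{-1/2}$ cannot be removed when the frailty has a continuous component.

**Theorem 5 (Lower bound).** *Let $P^*$ satisfy Assumptions 3–6, with $m\in\mathcal M_{p,k}$ and $D$ bounded. Suppose the law of $(Q^*,U^*)$ dominates a positive multiple of $\rho(dq)\,1(u_1\le u\le u_2)\,du$. Here $0<u_1<u_2$, and $\rho$ is a probability measure on $(s,\tau]$ for some $s$ with $\Lambda^*(s)>\Lambda^*(a)$. Fix $t_0\le b$ with $\Lambda^*(t_0)>\Lambda^*(a)$.*

*Then there are $c>0$ and laws $P_n^*$, with the same baseline hazard and censoring distribution as $P^*$, for which $m_n\in\mathcal M_{p,3k}$ and $d(m_n,m)=o(n^{-1/2})$, and such that every estimator $\hat\theta_n$ satisfies*

$$\liminf_{n\to\infty}\ \max_{P\in\{P^*,P_n^*\}}P\left\{|\hat\theta_n-S_a(t_0)|\ge n^{-1/2}\exp\left(\frac{c\log n}{\log\log n}\right)\right\}\ge\frac12 .$$

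*The value $S_a(t_0)$ is computed under $P$.*

Theorem 4(ii), applied to $\mathcal M_{p,3k}$, covers these alternatives. For $p>1$ the local minimax rate at such a law is therefore $n^{-1/2+o(1)}$, and the extra factor grows faster than every power of $\log n$.

## 5 Example

Consider the simulation design of Wang, Ying and Xu (2025, Section 5). The event hazard is $0.25+0.3Z^*+0.6U^*$ in their notation, where $Z^*$ and $U^*$ are normal variables cut off at zero. Entry depends on both variables and has an atom at zero. Residual censoring is Weibull. Their estimator of $P(T^*>1)$ uses $Z$, two proxies, and a correctly specified model for the bridge process.

Take the whole hazard as our frailty, with $\Lambda^*(t)=t$. Assumptions 3–6 then hold with $a=0$ and any finite $b>\max(1,\tau)$. The frailty is sub-Gaussian, so we may take $p=2$. By Theorem 4, the same probability can be estimated at rate $n^{-1/2+\varepsilon}$ after discarding $Z$ and both proxies. The estimator uses no knowledge of the baseline hazard, the frailty distribution or the entry mechanism.

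## 6 Discussion

Latent dependence between entry and event times does not by itself call for proxies. Under analytic dependence the truncated sample determines the survival function. Under a light-tailed proportional frailty, it does so at nearly the rate available under independent truncation.

Our assumptions and the proximal ones are not nested. The proximal framework allows latent factors to act on the hazard in any way, whereas we restrict how they act and dispense with proxies. Remark 2 shows that some restriction is unavoidable. An empty set $\mathcal C_{n,k}$ is evidence against the class $\mathcal M_{p,k}$, but no test can verify the model on the unobserved region.

Three questions remain. First, the constant in Theorem 3(ii) depends on the law, and we do not know whether the exponent $1/2$ can be approached uniformly over $\mathcal M_{p,k}$. Second, for exponential tails, such as gamma frailty, we prove a polynomial rate but do not determine the best exponent. Third, we have not studied the estimator numerically. The fit is convex in the $\mu_j$ for fixed $\Lambda$ but is not jointly convex, and the constants may be large when windows overlap little.

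## Appendix A Preliminaries

We use the two-constants theorem (Ransford, 1995, Section 4.3). Let $\Psi$ be holomorphic on a bounded domain, with $|\Psi|\le M$. If its boundary values are at most $\delta\le M$ in modulus on a boundary set of harmonic measure $\omega(z)$, then

$$|\Psi(z)|\le\delta^{\omega(z)}M^{1-\omega(z)}.$$

We also use the following form of the identity theorem, in which the two sides run on different time scales.

**Lemma 1.** *Let $x$ and $\tilde x$ be continuous, strictly monotone maps from an open interval $\mathcal T$ into open intervals $\mathcal X$ and $\tilde{\mathcal X}$. Suppose each $t_0\in\mathcal T$ has a neighbourhood on which $f\circ x=\tilde f\circ\tilde x$, with this common function strictly monotone. Here $f$ and $\tilde f$ are real analytic on $\mathcal X$ and $\tilde{\mathcal X}$ and may depend on $t_0$. Let $g$ and $\tilde g$ be real analytic on $\mathcal X$ and $\tilde{\mathcal X}$. If $g\circ x=\tilde g\circ\tilde x$ on a nonempty open subinterval, then this equality holds on all of $\mathcal T$.*

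*Proof.* Fix $t_0$. Since $f$ is strictly monotone near $x(t_0)$, the function $f-f\{x(t_0)\}$ has a zero of odd order $r$ there. Locally it equals $\chi^r$, where $\chi$ is analytic and has a simple zero at $x(t_0)$. Likewise $\tilde f-\tilde f\{\tilde x(t_0)\}=\tilde\chi^{\tilde r}$ with $\tilde r$ odd.

Let $\zeta(t)$ be the real $\tilde r$th root of $\chi\{x(t)\}$. Then $\zeta$ is a homeomorphism near $t_0$, and

$$x(t)=\chi^{-1}\{\zeta(t)^{\tilde r}\},\qquad\tilde x(t)=\tilde\chi^{-1}\{\zeta(t)^r\}.$$

Near $t_0$, the difference $g\circ x-\tilde g\circ\tilde x$ is therefore an analytic function of $\zeta(t)$. It follows that the interior of its zero set is closed in $\mathcal T$. This interior is also open and nonempty, so it equals $\mathcal T$. ∎

## Appendix B Identification proofs

### B.1 Proof of Theorems 1 and 2

Theorem 1 is the case $L=\infty$ of the following argument. Tildes refer to the second law.

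For $I=(q_1,q_2]$, put $\ell_I=(\ell_{q_2}-\ell_{q_1})/\beta$. This function is analytic and nondecreasing on $(0,1)$, with limits $0$ and $P(Q^*\in I)/\beta$ at the two ends. It is therefore strictly increasing if $P(Q^*\in I)>0$. By (1),

$$\ell_I\{S(t)\}=\tilde\ell_I\{\tilde S(t)\}\qquad\text{for }t\in(q_2,q_1+L)\cap(a,b).\tag{4}$$

On $(a,b)$, both $S$ and $\tilde S$ are continuous and strictly decreasing, with values in $(0,1)$. Each $t_0\in(a,b)$ admits an $I$ of positive probability with $t_0-L<q_1<q_2<t_0$. For this $I$, (4) holds near $t_0$ and its left side is strictly decreasing. Lemma 1 thus applies with $x=S$ and $\tilde x=\tilde S$.

Now take any $I$ with $a-L<q_1<q_2<b$ and $q_2-q_1<L$. The interval in (4) is nonempty, so Lemma 1 extends (4) to all of $(a,b)$. Summing over adjacent intervals gives

$$\beta^{-1}P(Q^*\in I,T^*>t)=\tilde\beta^{-1}\tilde P(Q^*\in I,T^*>t)\tag{5}$$

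for all $t\in(a,b)$ and all $I$ with $a-L<q_1<q_2<b$. Letting $I\uparrow(a-L,b)$ and $t\downarrow a$ yields $S(a)/\beta=\tilde S(a)/\tilde\beta$. Dividing (5) by this identity completes the proof. ∎

### B.2 Proof of Proposition 1

Fix $s$ and the corresponding $q_1,q_2$. The functions $R_q=\mathcal L_q/\mathcal L_{q_2}$ are analytic on $(0,\infty)$. For $t\in(q\vee s,b)$, the factor $e^{-\Lambda_0^*(t)}$ cancels and

$$R_q\{\Lambda^*(t)\}=\frac{P(Q\le q,T>t)}{P(Q\le q_2,T>t)} .$$

Apply Lemma 1 on $(s,b)$, with $x=\Lambda^*$, $f=R_{q_1}$ and $g=R_q$. It shows that two laws with the same observed law have the same $R_q\circ\Lambda^*$ on $(s,b)$, for every $q<b$. Multiplying by $P(Q\le q_2,T>t)$ gives (5) for $I=(-\infty,q]$ and $t\in(s,b)$. Let $s\downarrow a$ and normalize as in B.1.

For the sufficient condition stated after the proposition, take $a<q_1<q_2<\min(s,a')$. Then $R_{q_1}'(z)$ is a positive multiple of

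$$-\operatorname{Cov}\left[U^*,\ e^{-U^*\{\alpha_1(q_1)-\alpha_1(q_2)\}}\right],$$

computed under the law of $U^*$ tilted by $P(Q^*\le q_2\mid U^*)e^{-zU^*}$. This is positive because $U^*$ is nondegenerate and the second argument is strictly decreasing in $U^*$. ∎

## Appendix C Proof of Theorem 3

### C.1 Bounds on the class

Constants in C.1–C.3 depend only on $k$ and $J$. Since $u\le1+u^p$, each $A_j$ is holomorphic on $\operatorname{Re}z>-1/k$ and bounded there by $ek$. Cauchy's estimates give $|A_j'|,|A_j''|\le C_0$ on $\operatorname{Re}z\ge-1/(2k)$. If $p>1$, the $A_j$ are entire and bounded on each compact set, uniformly over the class.

The second constraint in $\mathcal M_{p,k}$ gives $\Lambda(s_{j+1})-\Lambda(s_j)\ge1/(kC_0)$ and $\int u\,d\mu_j\ge1/k$. With $K=2kC_0$, we have $\int_{u>K}u\,d\mu_j\le A_j''(0)/K\le1/(2k)$. Hence $-A_j'\ge e^{-K}/(2k)$ on $[0,1]$. For some $c_0>0$, therefore,

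$$-A_j'\ge c_0\ \text{ on }[0,1],\qquad\Lambda(s_{j+1})-\Lambda(s_j)\ge c_0 .\tag{6}$$

Let $\mathcal N$ be the closed complex $\rho_0$-neighbourhood of $[0,1]$, where $\rho_0=\min\{1/(2k),c_0/(2C_0)\}$. This set is convex and $\operatorname{Re}A_j'\le-c_0/2$ on it, so

$$|A_j(z)-A_j(z')|\ge\tfrac12c_0|z-z'|,\qquad z,z'\in\mathcal N.\tag{7}$$

By Rouché's theorem, the image of the interior of $\mathcal N$ under $A_j$ contains the open disc of radius $c_0\rho_0/2$ about $A_j(x)$, for each $x\in[0,1]$.

### C.2 Reduction to one continuation step

Take indices $i,j$ and an interval $\mathcal J=[a,s_l]$ that contains $\mathcal J_0=[s_j,s_{j+1}]$. Let

$$\delta\ge\max\Big\{\sup_{\mathcal J}|F_i-\tilde F_i|,\ \sup_{\mathcal J_0}|F_j-\tilde F_j|\Big\}.$$

A *step with exponent $\gamma_1\in(0,1]$* is an inequality

$$\sup_{\mathcal J}|F_j-\tilde F_j|\le C\delta^{\gamma_1}.\tag{8}$$

It suffices to prove (8) for $\delta>0$. If (8) holds for all these choices, then

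$$d^*(m,\tilde m)\le C\,d(m,\tilde m)^{\gamma_1^{J+1}}.\tag{9}$$

To see this, note that $|F_0-\tilde F_0|\le d$ on $V_0=[a,e_0]$. Suppose $F_{j-1}-\tilde F_{j-1}$ has been bounded on $[a,e_{j-1}]=[a,s_{j+1}]$. Since $\mathcal J_0\subset V_j$, a step with $i=j-1$ bounds $F_j-\tilde F_j$ on $[a,s_{j+1}]$. Together with $V_j$, this covers $[a,e_j]$. After $J$ steps, $F_J-\tilde F_J$ is bounded on $[a,b]$. One more step, with $i=J$ and $\mathcal J=[a,b]$, handles each remaining index.

To prove (8), we eliminate the two time scales. Put $Y=\Lambda(\mathcal J)$ and $\Gamma=\Lambda(\mathcal J_0)$. By continuity and (6), $\Gamma$ is an interval of length at least $c_0$. Suppose $\varphi$ is holomorphic near $Y$, maps $Y$ into $\mathcal N$, and satisfies $\tilde A_i\circ\varphi=A_i$. Define

$$\Psi=\tilde A_j\circ\varphi-A_j .$$

For $t\in\mathcal J$, (7) gives $|\varphi\{\Lambda(t)\}-\tilde\Lambda(t)|\le2\delta/c_0$. Consequently

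$$\big|\Psi\{\Lambda(t)\}-\{\tilde F_j(t)-F_j(t)\}\big|\le2C_0\delta/c_0,\qquad t\in\mathcal J.\tag{10}$$

In particular, $|\Psi|\le C_1\delta$ on $\Gamma$, where $C_1=1+2C_0/c_0$. By (10), the step (8) follows once we show that $|\Psi|\le C\delta^{\gamma_1}$ on $Y$.

### C.3 Proof of part (i)

The $F_j$ are bounded by $k$, so we may assume $\delta\le c_0\rho_0/8$. Let $\rho_1=\min\{c_0\rho_0/(4C_0),c_0,\rho_0\}$. If $t\in\mathcal J$ and $|z-\Lambda(t)|\le\rho_1$, then

$$|A_i(z)-\tilde A_i\{\tilde\Lambda(t)\}|\le C_0\rho_1+\delta<c_0\rho_0/2 .$$

So $\varphi=\tilde A_i^{-1}\circ A_i$ is holomorphic on the $\rho_1$-neighbourhood of $Y$, with values in $\mathcal N$. On this neighbourhood $|\Psi|\le2ek$.

Let $x_0$ be the midpoint of $\Gamma$. Apply the two-constants theorem in the disc $|z-x_0|<\rho_1$, slit along $[x_0-\rho_1/2,x_0+\rho_1/2]\subset\Gamma$. It gives $|\Psi|\le C\delta^{\gamma_0}$ on $|z-x_0|\le\rho_1/4$, for an absolute constant $\gamma_0>0$.

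Now use Hadamard's three-circles theorem with radii $\rho_1/4$, $\rho_1/2$ and $\rho_1$. It lets us move the centre of the small disc along $Y$ by up to $\rho_1/4$, at the cost of halving the exponent. At most $\lceil4/\rho_1\rceil$ moves reach any point of $Y$. This proves (8) with $\gamma_1=\gamma_02^{-\lceil4/\rho_1\rceil}$, and (9) gives part (i). ∎

### C.4 Proof of part (ii)

Suppose the claim fails for some $m$ and $\varepsilon$. Then there are $m_n\in\mathcal M_{p,k}$ with

$$d^*(m,m_n)>n\,d(m,m_n)^{1-\varepsilon}.\tag{11}$$

Since $d^*$ is bounded, $d(m,m_n)\to0$. Part (i) then gives $d^*(m,m_n)\to0$. Choose $\varepsilon'\in(0,1)$ with $(1-\varepsilon')^{J+1}\ge1-\varepsilon$. We show that, along a subsequence, (8) holds for $\tilde m=m_n$ with exponent $1-\varepsilon'$ and a constant independent of $n$. Then (9) contradicts (11).

*Step 1: a new representation of the limit.* The $m_n$ need not approach $m$, because different tuples can produce the same curves. We therefore replace $m$ by a limit of the $m_n$.

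By Montel's theorem, we may pass to a subsequence along which $A_{j,n}\to A_j^\infty$ locally uniformly on $\mathbb C$, for all $j$. By (6),

$$c_0|\Lambda_n(t)-\Lambda_{n'}(t)|\le|F_{0,n}(t)-F_{0,n'}(t)|+\sup_{[0,1]}|A_{0,n}-A_{0,n'}| .$$

So $\Lambda_n$ converges uniformly to a continuous nondecreasing $\Lambda^\infty$. The limits satisfy (6), and $F_j=A_j^\infty\circ\Lambda^\infty$ on $[a,b]$.

Both $d$ and $d^*$ depend on $m$ only through the curves $F_j$. We may therefore use $A_j^\infty$ and $\Lambda^\infty$ in place of $A_j$ and $\Lambda$ in C.2, and we drop the superscript. Fix one of the finitely many choices of $i$, $j$ and $\mathcal J$.

*Step 2: a domain whose boundary has small weight.* Let $\chi$ map the complement of $\Gamma$ in the Riemann sphere conformally onto the unit disc. For $w\notin\Gamma$, including $w=\infty$, the Green function

$$g_w(z)=-\log\left|\frac{\chi(z)-\chi(w)}{1-\overline{\chi(w)}\chi(z)}\right|$$

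is positive and harmonic off $\Gamma\cup\{w\}$. It extends continuously by zero to $\Gamma$, and it tends to infinity at $w$.

The zeros of the entire function $A_i'$ are isolated, and by (6) none lies in $[0,1]$. Choose $R>2$ such that no zero lies on $|z|=R$ and

$$\max_{[0,1]}g_\infty\Big/\min_{|z|=R}g_\infty\le\varepsilon'/2 .$$

Let $w_1,\dots,w_M$ be the zeros in $|z|<R$. Choose $r>0$ so small that the closed discs of radius $r$ about them are disjoint, lie in $|z|<R$, miss $[0,1]$, and satisfy

$$\sum_{h=1}^M\ \max_{[0,1]}g_{w_h}\Big/\min_{|z-w_h|=r}g_{w_h}\le\varepsilon'/2 .$$

Let $\Omega$ be the disc $|z|<R$ with these closed discs removed. Define

$$v=\frac{g_\infty}{\min_{|z|=R}g_\infty}+\sum_{h=1}^M\frac{g_{w_h}}{\min_{|z-w_h|=r}g_{w_h}} .$$

Then $v$ is continuous on $\overline\Omega$ and harmonic on $\Omega\setminus\Gamma$. Moreover, $v=0$ on $\Gamma$, $v\ge1$ on $\partial\Omega$, and $v\le\varepsilon'$ on $[0,1]$.

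*Step 3: the time change extends to $\Omega$.* On a compact neighbourhood of $\overline\Omega$, the derivative $A_i'$ is bounded away from zero. Hence there are $\rho_2,c_2>0$ such that

$$|A_i(w)-A_i(z)|\ge c_2|w-z|$$

whenever $z$ lies in this neighbourhood and $|w-z|\le\rho_2$.

For large $n$, Rouché's theorem shows that $A_{i,n}(w)=A_i(z)$ has exactly one root $\varphi_n(z)$ in $|w-z|<\rho_2$, and that this root is simple. By uniqueness and the implicit function theorem, $\varphi_n$ is single-valued and holomorphic near $\overline\Omega$. Also

$$c_2|\varphi_n(z)-z|\le|A_i\{\varphi_n(z)\}-A_{i,n}\{\varphi_n(z)\}|\to0$$

uniformly on $\overline\Omega$. Thus $\varphi_n(Y)\subset\mathcal N$ for large $n$, and $\Psi_n=A_{j,n}\circ\varphi_n-A_j$ tends to zero uniformly on $\overline\Omega$.

*Step 4: the maximum principle.* For large $n$ we have $|\Psi_n|\le1$ on $\overline\Omega$. By C.2, $|\Psi_n|\le C_1\delta$ on $\Gamma$. We may assume $C_1\delta\le1$, since otherwise (8) is trivial. Then

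$$\log|\Psi_n|\le(1-v)\log(C_1\delta)$$

holds on $\Gamma$, where $v=0$, and on $\partial\Omega$, where the right side is nonnegative. On $\Omega\setminus\Gamma$ the left side is subharmonic and the right side is harmonic, so the inequality holds throughout $\Omega$.

In particular, $|\Psi_n|\le(C_1\delta)^{1-\varepsilon'}$ on $[0,1]\supset Y$. With (10), this gives (8) with exponent $1-\varepsilon'$, as required. ∎

## Appendix D Estimation and asymptotics

### D.1 Proof of Theorem 4

We use outer probability where necessary. We first show that, at the true $m$,

$$\hat d(m)=O_P(n^{-1/2})\quad\text{uniformly.}\tag{12}$$

Bitouzé, Laurent and Massart (1999, Theorem 1) bound the error of the Kaplan–Meier estimator. Applied to $D$ censored by $T-Q$, their result states that for an absolute constant $C$ and all $\lambda>0$,

$$P\Big\{\sqrt n\,\sup_u P(T-Q>u)\,|\hat S_D(u)-S_D(u)|>\lambda\Big\}\le2.5\,e^{-2\lambda^2+C\lambda}.$$

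On $[0,L]$, both $P(T-Q>u)$ and $S_D(u)$ are at least $\eta_D$. Replacing $\hat S_D$ by $S_D$ therefore changes $\hat F_j$ by $O_P(n^{-1/2})$, uniformly on $V_j$.

After this replacement, $\hat F_j(t)$ is an average of independent terms with mean $F_j(t)$, by (1). Each term is a product of two bounded factors, each pointwise monotone in $t$. A pointwise monotone family has nested subgraphs and is a VC class. The products thus have polynomial uniform covering numbers. The maximal inequality in van der Vaart and Wellner (1996, Theorem 2.14.1) now gives (12).

*Parts (i) and (ii).* By the definition of $\hat m$,

$$d(\hat m,m)\le2\hat d(m)+1/n=O_P(n^{-1/2}).$$

Theorem 3 and (3) give both rates, with any $\gamma'<\gamma/2$ in (i). Along a sequence $m_n$, the same argument gives $d(\hat m,m_n)=O_P(n^{-1/2})$, and hence $d(\hat m,m)=O_P(n^{-1/2})$. Apply Theorem 3(ii) at the fixed $m$, once to $\hat m$ and once to $m_n$, and use the triangle inequality.

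*Part (iii).* The band covers $S_a$ whenever $\hat d(m)\le r_n$. For the first radius, (12) shows that this has probability tending to one.

If $D>L$ almost surely, then $\hat S_D=1$ on $[0,L]$. In that case $\hat F_j$ is the empirical survival function of $T\,1(Q\in I_j)$ on $V_j$. The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) gives

$$P\{\hat d(m)>r_n\}\le2(J+1)e^{-2nr_n^2}=\alpha .$$

Every $\tilde m\in\mathcal C_{n,k}$ has $d(\tilde m,m)\le r_n+\hat d(m)$. Theorem 3 and (3) then bound the width. The logarithm is absorbed because $\gamma'<\gamma/2$ and $\varepsilon$ is arbitrary.

*Part (iv).* With probability tending to one, $m\in\mathcal C_{n,k}$. On this event the selected index is at most $k$. The classes are nested, so the selected tuple lies in $\mathcal C_{n,k}$, and the bound from (iii) applies. ∎

### D.2 Proof of Theorem 5

Choose a finite $\tau_{\max}>b$ with $\tau+D\le\tau_{\max}$ almost surely. An observation is then a function of $(Q,T\wedge\tau_{\max})$ and the independent variable $D$. It suffices to treat the case in which $(Q,T\wedge\tau_{\max})$ is observed.

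Rescale $U^*$ and $\Lambda^*$ so that $z(t)=\Lambda^*(t)-\Lambda^*(a)$ satisfies $z(\tau_{\max})=1$. Put $z_0=z(s)$, which lies in $(0,1)$ by Assumption 6. Let $c_3$ be the constant in the domination condition after rescaling, and put $c_4=c_3e^{-u_2\Lambda^*(a)}/2$.

*The perturbation.* For an integer $N\ge2$, let $w=(u_2-u_1)/(N+1)$ and

$$h(u)=c_42^{-N}\sum_{l=0}^N\binom Nl(-e^{-w})^{N-l}\,1\{u_1+lw\le u<u_1+(l+1)w\}.$$

Then $|h|\le c_4$, and the Laplace transform of $h$ is

$$H(z)=c_42^{-N}(e^{-wz}-e^{-w})^N\int_{u_1}^{u_1+w}e^{-zu}\,du .$$

Put $\sigma_N=H(0)=c_42^{-N}w(1-e^{-w})^N$. By convexity, $0\le e^{-wz}-e^{-w}\le(1-z)(1-e^{-w})$ on $[0,1]$. On that interval, therefore,

$$0\le H(z)\le\sigma_N(1-z)^N,\qquad|H'(z)|\le CN\sigma_N(1-z)^{N-1}.\tag{13}$$

Add $\rho(dq)\,e^{u\Lambda^*(a)}h(u)\,du$ to the law of $(Q^*,U^*)$ and renormalize, keeping $\Lambda^*$ fixed. Before renormalization, the new measure lies between $1/2$ and $3/2$ times the old one. Each new $\mu_j$ thus lies between $1/3$ and $3$ times the old one, and the new tuple belongs to $\mathcal M_{p,3k}$.

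*The observed laws are close.* Before renormalization, $P(Q^*\in dq,T^*>t)$ changes by $\rho(dq)H\{z(t)\}$. The mass at $\tau_{\max}$ is unchanged, since $H(1)=0$.

On $\{q<t<\tau_{\max}\}$ the joint law changes by $-H'\{z(t)\}\,\rho(dq)\,dz(t)$. The original law dominates a positive multiple of $\rho(dq)\,dz(t)$ on this set. The change is confined to $t>q>s$, where $z(t)\ge z_0$. By (13), the likelihood ratio of one observation is uniformly

$$1+O\{N\sigma_N(1-z_0)^{N-1}\}.\tag{14}$$

Let $N=N_n$ be the least integer $N\ge2$ with $\sigma_N(1-z_0)^{N/2}\le n^{-1/2}$, and let $P_n^*$ be the resulting law. Since $\log(1/\sigma_N)\sim N\log N$, we have $N_n\sim\log n/(2\log\log n)$.

The error in (14) is now $o(n^{-1/2})$, so $d(m_n,m)=o(n^{-1/2})$. The chi-square divergence of one observation is $o(1/n)$. The total variation distance between the two $n$-sample laws therefore tends to zero.

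*The targets are separated.* Concavity of $w\mapsto1-e^{-w}$ gives

$$\frac{\sigma_N}{\sigma_{N-1}}\ge\frac12\Big(\frac N{N+1}\Big)^N(1-e^{-w})\ge\frac{c_5}N$$

for some $c_5>0$. By the minimality of $N_n$, for large $n$,

$$\sigma_{N_n}\ge\frac{c_5}{N_n}\,n^{-1/2}(1-z_0)^{-(N_n-1)/2}\ge n^{-1/2}\exp\Big(\frac{2c\log n}{\log\log n}\Big)$$

for some $c>0$. The original value of the target exceeds the new one by

$$\frac{S_a(t_0)\sigma_N-H\{z(t_0)\}}{S(a)+\sigma_N}\ge\frac{\sigma_N\,[S_a(t_0)-\{1-z(t_0)\}^N]}{S(a)+\sigma_N}\ge\frac{S_a(t_0)\,\sigma_N}{4}$$

for large $N$, because $z(t_0)>0$.

For large $n$, the two targets thus differ by more than twice the threshold in the theorem. No estimate can be within that threshold of both. The two error probabilities therefore sum to at least one minus the total variation distance, and the larger of them has lower limit at least $1/2$. ∎
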